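# Complete Transfer of Wave Energy to a Complementary Directivity in Nonlinear Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second harmonic generated in a nonlinear lattice can travel in directions that the fundamental does not reach, but it has so far been a secondary feature of the wavefield. We show analytically that it can carry all of the power. We consider a lossless periodic lattice whose linear response to a point force is confined to a diagonal. For every amplitude and frequency, the steady nonlinear response radiates the entire input power as even harmonics along the lattice axes, or along other lattice directions selected by design. This state is reached from rest, and tone bursts are also converted completely. For weak forcing we obtain the switching law in closed form, with an error that is uniform in distance. In a fully discrete variant, exactly 100% of the power of a weak force leaves at twice the driving frequency, throughout the pass band. The derivations retain all harmonics and involve no envelope approximation.

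---

A lattice driven at a point radiates along preferred directions, which are set by the isofrequency contours of its band structure [1]. Nonlinearity allows this pattern to respond to the strength of the excitation. Cubic springs, for example, deform the contours and shift the beams [2]. A directional switch requires more, since the energy must leave one set of directions and appear in another.

Harmonic generation offers a route to this goal. Ganesh and Gonella predicted that a second harmonic can inherit the directivity of another branch [3]. In a perforated sheet they observed a fundamental along the diagonals and a harmonic along the axes, although the harmonic was too weak for practical use [4]. Jiao and Gonella obtained a stronger harmonic in a lattice of magnets, where it still accompanies a dominant fundamental [5]. Large conversion has usually relied on tuning. Phase matching gives total conversion of a plane wave within coupled-mode theory [6], and has been combined with self-collimation to produce two co-propagating sound beams [7]. Resonant metasurfaces reach conversion coefficients of about 0.8 for an incident plane wave [8,9], and grading their cells steers the harmonic [9]. To our knowledge, complete transfer of the power of a point source to a different directivity has not been established in a periodic lattice.

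This letter proves that such a transfer is possible, without tuning of the frequency or the amplitude. We combine self-collimation [10] with Cherenkov emission, in which a guided wave sheds its harmonic sideways [11]. Strong depletion by Cherenkov emission has been simulated in optical waveguides [12], and a similar leakage affects nonlinear phononic edge states [13]. Our lattice contains no waveguide or edge, and any cell can serve as the source. The analysis uses Lamb's observation that an attached string acts as a damper [14], together with the monotonicity method for nonlinearly damped waves [15].

The structure is a square array of beads of unit mass, with out-of-plane displacements $u_{\mathbf n}$, $\mathbf n\in\mathbb Z^2$. Each bead has a grounding spring of stiffness $\mu^2>0$ and is joined by unit springs to the beads at $\mathbf n\pm(1,1)$. We denote the resulting stiffness operator by $A$.

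The array is crossed by finitely many families of linear elastic rods. Family $j$ has one rod on each lattice line of a rational direction $\mathbf e_j$ not parallel to $(1,1)$. The basic example has one horizontal and one vertical family. A rod has axial displacement $w(s,t)$, wave speed $c_j$, impedance $Z_j$ and tension $N_j=Z_jc_j\partial_sw$. At every node it contains a massless toggle, which transmits the tension and shortens the rod by $\gamma_ju_{\mathbf n}^2/2$, with $\gamma_j>0$. This is the usual quadratic coupling between deflection and stretching. With a force $f$ on one bead,

$$\ddot u_{\mathbf n}+(Au)_{\mathbf n}+u_{\mathbf n}\sum_j\gamma_jN_j(\mathbf n)=f(t)\,\delta_{\mathbf n\mathbf 0},\qquad [w]_{\mathbf n}=-\tfrac12\gamma_ju_{\mathbf n}^2, \tag{1}$$

where $[w]$ is the jump across the node. The unforced system conserves a nonnegative energy.

Upon linearization the beads and rods decouple, and the force excites only the branch

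$$\omega^2=\mu^2+2-2\cos k,\qquad k=k_1+k_2. \tag{2}$$

Its pass band is $\mu<\omega<\omega_+=\sqrt{\mu^2+4}$, and we take $0<k<\pi$. The contours are straight, so the linear response consists of two beams along $\pm(1,1)$. Superposing a copy of the lattice rotated by $90^\circ$, and driving both, gives beams along both diagonals, as in Ref. [4].

The nonlinear problem admits an exact reduction. A toggle at $s=0$ lets incoming rod waves pass and adds the outgoing wave

$$w=-\tfrac14\gamma_j\,\mathrm{sgn}(s)\,u^2(t-|s|/c_j),$$

which has the required jump and a continuous tension. At the node, therefore, $N_j=N_j^{\rm in}+Z_j\gamma_ju\dot u/2$. The incoming part $N_j^{\rm in}$ depends on the other beads of that rod, with a delay of at least the shortest travel time between nodes. On successive intervals of this length, Eq. (1) is a locally Lipschitz differential equation for square-summable sequences, so the motion from rest is unique.

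The coupling force on a bead is proportional to its own displacement. The beads off the driven diagonal thus remain at rest. Each rod meets that diagonal at most once, so $N_j^{\rm in}=0$ there. Writing $u_n$ for $u_{(n,n)}$, we obtain

$$\ddot u_n+(Au)_n+\sigma u_n^2\dot u_n=f\,\delta_{n0},\qquad (Au)_n=(\mu^2+2)u_n-u_{n+1}-u_{n-1}, \tag{3}$$

with $\sigma=\sum_j\sigma_j$ and $\sigma_j=Z_j\gamma_j^2/2$. The apparent damping is radiation: bead $n$ sends the power $\sigma_ju_n^2\dot u_n^2$ into family $j$, half in each direction. The energy balance excludes blow-up.

It is useful to integrate Eq. (3) once in time. With $\dot v=u$, $\dot g=f$ and $b=\sigma/3$,

$$\dot u_n+(Av)_n+bu_n^3=g\,\delta_{n0}. \tag{4}$$

Below, $\langle\cdot\rangle$ is the average over a period and $\|h\|^2=\langle h^2+\dot h^2\rangle$. This norm controls $\sup|h|$ and satisfies $\|h_1h_2\|\le C\|h_1\|\|h_2\|$. Constants $C$ depend on the lattice and on $\omega$. They may depend on the force only in statement (III) and its proof.

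We first apply a steady tone, $f=F\cos\omega t$, so that $g=(F/\omega)\sin\omega t$. The mean input power is $P=\langle f\dot u_0\rangle$, and the mean power passing from bead $n$ to bead $n+1$ is $J_n=\langle u_n\dot u_{n+1}\rangle$.

**(I)** *For every $F>0$ and $\omega>0$, Eq. (3) has exactly one bounded solution of period $2\pi/\omega$. The power $P$ is positive and is radiated entirely by the rods, as even harmonics. Family $j$ receives the fraction $\sigma_j/\sigma$. With $\Gamma=4\omega_+^2/(\sigma\omega^2)$, the power remaining on the diagonal obeys*

$$0\le J_1\le\sqrt{\Gamma P},\qquad 0\le J_{3m}\le\frac{\Gamma+\sqrt{\Gamma P}}{m}\quad(m\ge1). \tag{5}$$

*As $F\to\infty$, the three central beads convert all but a fraction $O(F^{-2/3})$ of the input.*

For existence we use a consequence of Brouwer's theorem. A continuous vector field on a finite-dimensional ball, in any norm, has a zero if its scalar product with the position vector is positive on the boundary. We project Eq. (4) on the sites $|n|\le M$ and the odd harmonics of order at most $M$, taking $v$ with zero mean. The scalar product of the residual with $u$ is $b\sum_n\langle u_n^4\rangle-\langle gu_0\rangle$, which is positive for large $u$. A zero therefore exists, and Hölder's inequality gives $\sum_n\langle u_n^4\rangle\le(F/b\omega)^{4/3}$. Multiplying the $n$th equation by $\dot u_n$ and averaging gives

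$$\langle\dot u_n^2\rangle=\langle u_n(Au)_n\rangle-\langle fu_0\rangle\delta_{n0}. \tag{6}$$

Thus $\|u_n\|$ is bounded independently of $n$ and $M$. As $M\to\infty$, a subsequence converges uniformly in time at every site. The limit solves Eq. (4), is consequently smooth, and contains only odd harmonics. It satisfies the same bound and Eq. (6), so $\|u_n\|\to0$ as $|n|\to\infty$.

Uniqueness follows from a comparison that we will use twice. Let $u$ and $\tilde u$ be bounded, periodic and of zero mean, and let both satisfy Eq. (3) for $n\ge1$. Put $y=u-\tilde u$, let $z$ be its zero-mean primitive, and define $Q_n=\langle z_ny_{n+1}\rangle$. We subtract the integrated equations, multiply by $y_n$ and average. The integration constants drop out, leaving

$$Q_{n-1}-Q_n=b\langle(u_n^3-\tilde u_n^3)y_n\rangle\ge\tfrac b4\langle y_n^4\rangle. \tag{7}$$

Since $Q_n$ is bounded, the right side is summable. Hence $Q_n\to0$, and so $Q_n\ge0$ for all $n\ge0$.

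Every bounded periodic solution on the whole diagonal has zero mean, because $A\langle u\rangle=0$ and $A$ is strictly diagonally dominant. For two such solutions, Eq. (7) holds at all sites and $Q_n$ vanishes at both infinities. This forces $y=0$. In particular $u_{-n}=u_n$.

To follow the power, we multiply Eq. (3) by $\dot u_n$ and average:

$$J_n-J_{n-1}+D_n=P\delta_{n0},\qquad D_n=\sigma\langle u_n^2\dot u_n^2\rangle. \tag{8}$$

Because $J_n\to0$ at both ends, $P=\sum_nD_n$. This is the asserted complete conversion. The rod waves are proportional to $u_n^2$ and contain only even harmonics.

The function $u_n|u_n|$ has zero mean, so Wirtinger's inequality gives $\langle u_n^4\rangle\le4D_n/(\sigma\omega^2)$. Combining this with $J_n=-\langle\dot u_nu_{n+1}\rangle$ and Eq. (6), we find for $n\ge1$

$$J_n^2\le\omega_+^2\max_{|m-n|\le1}\langle u_m^4\rangle\le\Gamma(D_{n-1}+D_n+D_{n+1}). \tag{9}$$

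The case $n=1$ is the first bound in Eq. (5). For the second, observe that any nonnegative sequence satisfies

$$x_{m+1}^2\le\Gamma(x_m-x_{m+1})\ \ (m\ge0)\quad\Longrightarrow\quad x_m\le(\Gamma+x_1)/m. \tag{10}$$

Indeed, while the terms are positive, the hypothesis gives $1/x_{m+1}-1/x_m\ge1/(\Gamma+x_{m+1})$. The flux $J_n$ is nonincreasing for $n\ge0$, so Eq. (9) at $n=3m+2$ supplies the hypothesis for $x_m=J_{3m}$.

Lastly, projecting Eq. (4) at $n=0$ on $\sin\omega t$ gives $F\le C(P^{1/4}+P^{3/4})$. Hence $P>0$, and $2J_1/P\le2\sqrt{\Gamma/P}=O(F^{-2/3})$ for large $F$. This proves (I).

The far-field power is thus concentrated in the directions $\pm\mathbf e_j$, with weights $\sigma_j/2\sigma$, and none remains in the directions of the linear beams. The weights are free design parameters and rational directions are dense. Any centrally symmetric distribution of power over angle can therefore be approximated by a set of such beams.

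At a finite distance from the source, the pattern switches as the amplitude grows. We now determine this transition and the spectral content of the radiation.

**(II)** *Let $\mu<\omega<\omega_+<3\omega$. As $F\to0$, the fraction of the input that travels beyond the beads $\pm n$ is*

$$\frac{2J_n}{P}=\frac{1+O(F^2)}{1+n/L},\qquad L=\frac{16\sin^3k}{\sigma\omega F^2}, \tag{11}$$

*uniformly in $n\ge0$. The second harmonic carries a fraction $1-O(F^4)$ of the input.*

A hyperbolic law is what an envelope model with a loss quadratic in the intensity would suggest, as in two-photon absorption. To derive it for the lattice, we must control the higher harmonics and the backward wave over an infinite distance. We write

$$u_n=U_ne^{-i\omega t}+\bar U_ne^{i\omega t}+r_n,$$

where $r_n$ contains the harmonics of order three and higher. On these harmonics, the inverse of $\partial_t^2+\mu^2+2$ has norm $q=(9\omega^2-\mu^2-2)^{-1}<1/2$, and it remains bounded when composed with $\partial_t$. Equation (3) then gives

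$$\|r_n\|\le q\big(\|r_{n-1}\|+\|r_{n+1}\|\big)+C\|u_n\|^3.$$

Fix $0<\theta<1$ with $2q<\theta^3$, and set $\varepsilon_n=\max_m\theta^{|n-m|}\|u_m\|$. Then $\varepsilon_{n\pm1}\le\varepsilon_n/\theta$, and iterating the inequality yields $\|r_n\|\le C\varepsilon_n^3$. The bounds in the existence proof show that $\varepsilon_n\le CF^{1/3}$. The first harmonic of Eq. (3) reads

$$2\cos k\,U_n-U_{n+1}-U_{n-1}=\tfrac12F\delta_{n0}+O(\varepsilon_n^3). \tag{12}$$

The backward wave is measured by $B_n=U_{n+1}-e^{ik}U_n$. By Eq. (12), $B_{n+1}=e^{-ik}B_n+O(\varepsilon_n^3)$ for $n\ge0$. We now compare two translates of the solution, $u_{n+1}(t)$ and $u_n(t-k/\omega)$. Both satisfy Eq. (3) for $n\ge1$, and the first harmonic of their difference is $B_n$. The comparison following Eq. (7) gives

$$0\le\tfrac\omega2Q_n=\mathrm{Im}(\bar B_nB_{n+1})+O(\varepsilon_n^6)=-\sin k\,|B_n|^2+O\big(|B_n|\varepsilon_n^3+\varepsilon_n^6\big).$$

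Since $\sin k>0$, it follows that

$$U_{n+1}=e^{ik}U_n+O(\varepsilon_n^3),\qquad n\ge0. \tag{13}$$

Together with the symmetry in $n$, this implies $\|u_{n\pm1}\|=\|u_n\|+O(\varepsilon_n^3)$ at all sites.

We can now show that $\varepsilon_n=\|u_n\|$ for small $F$. Suppose that the maximum defining $\varepsilon_n$ is attained at $m\ne n$. Then $\varepsilon_m=\|u_m\|$, because $\varepsilon_n\ge\theta^{|n-m|}\varepsilon_m$. The neighbor of $m$ on the side of $n$ has norm at least $(1-C\varepsilon_m^2)\|u_m\|>\theta\|u_m\|$, which contradicts maximality.

All the errors are therefore controlled by $|U_n|$, which is nonzero. Direct averaging gives, for $n\ge0$,

$$J_n=2\omega\sin k\,|U_n|^2+O(|U_n|^4),\qquad D_n=2\sigma\omega^2|U_n|^4+O(|U_n|^6),$$

and Eq. (8) becomes

$$\frac1{J_{n+1}}-\frac1{J_n}=\frac{\sigma}{2\sin^2k}+O(J_n).$$

At the source, Eqs. (12) and (13) with $U_{-1}=U_1$ give $-2i\sin k\,U_0=F/2+O(|U_0|^3)$. Hence $J_0=\omega F^2/(8\sin k)+O(F^4)$ and $P=2J_0+D_0=2J_0+O(F^4)$. Summing the recurrence, with $J_n\le J_0$, yields Eq. (11).

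The harmonics of $u_n^2$ of order four and higher have norm $O(|U_n|^4)$. They radiate a power $O(|U_n|^8)\le CF^4D_n$, and summation over $n$ completes the proof of (II).

Experiments start from rest and commonly use bursts, so we must check that the conversion is not peculiar to the periodic state. Let $E=\frac12\sum_n[\dot u_n^2+u_n(Au)_n]$ be the energy of the beads. The remainder of the work done by the force is in the rods.

**(III)** *Let the lattice start from rest. If $f=F\cos\omega t$ for $t\ge0$, the motion approaches the periodic state $u^*$ of (I), in the sense that $\int_0^t(u_n-u_n^*)^4dt'=O(\ln t)$ at each site. The work done is $Pt+o(t)$, while $E=O(\ln^3t)$. If instead $f$ is any continuous burst of finite duration and zero net impulse, of any amplitude, then $E=O(1/\ln t)$.*

Here $v$ and $g$ are the primitives that vanish at $t=0$. For two solutions of Eq. (4), with forcings $g,\tilde g$ and differences $y=u-\tilde u$, $z=v-\tilde v$, define

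$$H_\phi=\tfrac12\sum_n\phi_n\big[y_n^2+\mu^2z_n^2+(z_{n+1}-z_n)^2\big].$$

Assume that the positive weights satisfy $|\phi_{n+1}-\phi_n|\le\alpha\min(\phi_n,\phi_{n+1})$. After summation by parts, the linear terms contribute $\sum_n(\phi_n-\phi_{n+1})(z_{n+1}-z_n)y_{n+1}$ to $\dot H_\phi$. Therefore

$$\dot H_\phi\le\alpha H_\phi-\tfrac b4\sum_n\phi_ny_n^4+\phi_0(g-\tilde g)y_0. \tag{14}$$

Let $H$ denote $H_\phi$ for $\phi=1$ and $\tilde v=0$. Equation (4) shows that $E\le C(g^2+H+H^3)$. Taking $\tilde v=0$, $\phi_n=\min(2^{|n|},R)$ and $\alpha=1$ in Eq. (14) gives $H_\phi\le Ce^t$ for every $R$. The sites $|n|>3t$ thus contribute only $O(e^{-t})$ to $H$.

For the steady tone, fix $\tau\ge2$ and choose $\tilde u=u^*$, $\phi_n=e^{-|n|/\tau}$ and $\alpha=2/\tau$. Equations (5), (6) and (8), with the Wirtinger bound, give $\sum_{|m|>n}\|u_m^*\|^4\le C/n$. By the Cauchy–Schwarz inequality, each block $n<|m|\le2n$ contributes a bounded amount to $\sum_m\|u_m^*\|^2$. The weighted energy of the periodic state is therefore $O(\ln\tau)$ at all times, and so is $H_\phi(0)$. Integrating Eq. (14),

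$$H_\phi(\tau)+\int_0^\tau\sum_n\phi_ny_n^4\,dt\le C\ln\tau.$$

This proves the convergence. Since $\phi_n\ge e^{-3}$ for $|n|\le3\tau$, it also gives $H(\tau)=O(\ln\tau)$, and hence the bound on $E$. The work equals $f(\tau)u_0(\tau)-\int_0^\tau\dot fu_0\,dt$, which is $P\tau+o(\tau)$ by Hölder's inequality.

For a burst we adapt the energy method that gives logarithmic decay for the nonlinearly damped Klein–Gordon equation [16]. After some time $t_0\ge1$ we have $g=0$, and

$$\dot H=-b\sum_nu_n^4,\qquad\frac{d}{dt}\sum_nv_nu_n=2\sum_nu_n^2-2H-b\sum_nv_nu_n^3.$$

Moreover $\sum_n|v_nu_n|\le H(t_0)/\mu$. It follows that

$$2H\le C\sum_nu_n^2-\frac d{dt}\sum_nv_nu_n.$$

We integrate over $[t,2t]$ and apply the Cauchy–Schwarz inequality on the sites $|n|\le6t$, the others being exponentially small. Since $H$ is nonincreasing,

$$H(2t)\le C\,[H(t)-H(2t)]^{1/2}+C/t.$$

The sequence $x_m=H(2^mt_0)+4^{-m}$ then satisfies the hypothesis of Eq. (10), with another constant in place of $\Gamma$. Thus $H$ and $E$ are $O(1/\ln t)$, which proves (III).

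Our last step is to remove the assumption that the harmonic travels in independent, nondispersive rods. We replace them by a spring-mass lattice with unit masses, horizontal displacements $w_{\mathbf n}$ and potential energy

$$\tfrac12\sum_{\mathbf n}\Big[K_1\big(w_{\mathbf n+(1,0)}-w_{\mathbf n}+\tfrac12\gamma u_{\mathbf n}^2\big)^2+K_2\big(w_{\mathbf n+(0,1)}-w_{\mathbf n}\big)^2\Big],$$

where $\gamma>0$. Its linear dispersion relation is $\Omega^2=4K_1\sin^2(k_1/2)+4K_2\sin^2(k_2/2)$.

**(IV)** *Let $\mu<\omega<\omega_+<3\omega$, $0\le K_2<\omega^2<K_1$ and $K_1+K_2<4\omega^2$. For every sufficiently small $F>0$, this lattice has an exact periodic response with $P>0$. The entire input power is radiated at $2\omega$, by outgoing Bloch waves of the contour $\Omega=2\omega$.*

We again leave the off-diagonal beads at rest. The equation for $w$ is linear, with a source determined by $u_n^2$, and we take its outgoing solution. The beads then obey

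$$\ddot u_n+(Au)_n+u_n\,(G[u^2])_n=f\delta_{n0}.$$

By Fourier transformation, $G$ multiplies the component $e^{i(\kappa n-l\omega t)}$, for even $l$, by

$$G_l(\kappa)=\frac{\gamma^2K_1}{2}\left[1-\frac1{2\pi}\int_{-\pi}^{\pi}\frac{4K_1\sin^2(p/2)\,dp}{\Omega^2(p,\kappa-p)-(l\omega+i0)^2}\right]. \tag{15}$$

For $l=0$ the integrand lies between 0 and 1, and the static strains are square summable when $u^2$ is. For $|l|\ge4$ the frequency is above the band. These multipliers are real and uniformly bounded.

For $l=2$, note that $\Omega^2(p,\kappa-p)$ is a constant plus a sinusoid in $p$. It is at most $4K_2$ at $p=0$ and at least $4K_1$ at $p=\pi$. For every $\kappa$ it therefore crosses $4\omega^2$ at two simple roots, neither of which is $p=0$. Consequently $G_2$ is continuous and $\mathrm{Im}\,G_2\le-\beta$ for some $\beta>0$.

Write $|u|_a=(\sum_n\|u_n\|^a)^{1/a}$, and use the same notation for scalar sequences. The Plancherel and Hölder relations show that $uG[u^2]$ is a bounded cubic map, with

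$$\big|uG[u^2]\big|_4\le\big|uG[u^2]\big|_{4/3}\le C|u|_4^3.$$

We restrict the problem to odd harmonics and to $|n|\le M$, and split $u$ into $U$ and $r$ as before. On the higher harmonics, $\partial_t^2+A$ has an inverse of norm at most $q/(1-2q)$. For small $U$, the contraction principle gives a continuous solution $r(U)$ with $|r|_4\le C|U|_4^3$, uniformly in $M$. The residual of the first harmonic is

$$T(U)=(A-\omega^2)U+2U\,G_0[|U|^2]+\bar U\,G_2[U^2]-\tfrac12F\delta_{n0}+O(|U|_4^5),$$

with the remainder measured in $|\cdot|_{4/3}$. The first two terms contribute real numbers to $\sum_n\bar U_nT_n$, so

$$-\mathrm{Im}\sum_n\bar U_nT_n\ge\beta|U|_4^4-C|U|_4^6-\tfrac12F|U|_4.$$

For small $F$ this is positive on the sphere $|U|_4=(F/\beta)^{1/3}$. The Brouwer argument, applied to the field $iT$, gives a solution inside that sphere.

The equation also bounds $\|\ddot u_n\|$. As $M\to\infty$, a subsequence therefore converges in norm at every site, while $u^2$ and $G[u^2]$ converge weakly in the space with norm $|\cdot|_2$. The limit is an exact solution with $|u|_4=O(F^{1/3})$. The bound on the inverse applies on the whole diagonal and again gives $|r|_4\le C|U|_4^3$. In particular $U\ne0$, since $F\neq0$.

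Because $\|u_n\|\to0$, no power escapes along the diagonal. Summing the power balance over the sites gives

$$P=\tfrac12\sum_n\big\langle\partial_t(u_n^2)\,(G[u^2])_n\big\rangle=\frac\omega\pi\int_{-\pi}^{\pi}|\mathrm{Im}\,G_2(\kappa)|\,|\hat S(\kappa)|^2\,d\kappa,$$

where $S_n$ is the second harmonic of $u_n^2$ and $\hat S=\sum_nS_ne^{-i\kappa n}$. The other harmonics drop out because their multipliers are real. The integral is the power of the outgoing waves at the two poles in Eq. (15). It is positive, since $|S|_2\ge|U|_4^2-C|U|_4^4$. This proves (IV).

For example, $\mu^2=4$, $K_1=9$ and $K_2=1$ satisfy the hypotheses over the whole pass band $4<\omega^2<8$. The group velocity of the harmonic is parallel to $(9\sin k_1,\sin k_2)$. On its contour $3<9\sin^2(k_1/2)<8$, so $9|\sin k_1|>2\sqrt8$. All of the power therefore leaves within $11^\circ$ of the horizontal axis, whereas the linear beams travel at $45^\circ$.

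These results concern ideal lattices, and they rely on the straight contours of Eq. (2). The harmonic is polarized in the plane, unlike that of Ref. [4], and we make no claim about that specimen. In the rod lattice, Gronwall's inequality on the successive delay intervals shows that the motion over a finite time depends continuously on weak damping, disorder and cross-coupling of the beads. By (III), for a given force, any converted fraction below one is therefore also attained in lattices sufficiently close to the ideal one.

We have not proved stability for all times against disturbances of the idle diagonals, which the harmonic pumps parametrically. In the regime of (II), such a disturbance obeys the linearized equation $\ddot\xi+A\xi+\xi\sum_j\gamma_jN_j=0$ with $N_j=O(F^2)$. Its energy grows at most as $e^{CF^2t}$, a bounded factor over the time $O(F^{-2})$ needed to traverse any fixed multiple of $L$. Strong forcing may make this pumping more important.

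In conclusion, a nonlinearly generated harmonic can take over the entire power of a point source in a lossless periodic lattice and carry it in directions absent from the linear response. A collimated fundamental does not spread, and the harmonic leaves the beam before it can be converted back. The transfer therefore continues until the fundamental is exhausted. The unit cell sets the outgoing directions, while the amplitude sets the distance over which the switch takes place.

---

[1] A. S. Phani, J. Woodhouse, and N. A. Fleck, J. Acoust. Soc. Am. **119**, 1995 (2006).

[2] R. K. Narisetti, M. Ruzzene, and M. J. Leamy, J. Vib. Acoust. **133**, 061020 (2011).

[3] R. Ganesh and S. Gonella, J. Mech. Phys. Solids **99**, 272 (2017).

[4] R. Ganesh and S. Gonella, Appl. Phys. Lett. **110**, 084101 (2017); arXiv:1611.03145.

[5] W. Jiao and S. Gonella, "Nonlinear harmonic generation in two-dimensional lattices of repulsive magnets," arXiv:2007.03855.

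[6] J. A. Armstrong, N. Bloembergen, J. Ducuing, and P. S. Pershan, Phys. Rev. **127**, 1918 (1962).

[7] E. M. Hamham, N. Jiménez, R. Picó, V. Sánchez-Morcillo, L. M. García-Raffi, and K. Staliunas, "Nonlinear self-collimated sound beams in sonic crystals," arXiv:1505.05044.

[8] X. Guo, V. E. Gusev, V. Tournat, B. Deng, and K. Bertoldi, Phys. Rev. E **99**, 052209 (2019).

[9] Z. Lin, Y. Zhang, K. W. Wang, and S. Tol, Appl. Phys. Lett. **121**, 201703 (2022).

[10] H. Kosaka *et al.*, Appl. Phys. Lett. **74**, 1212 (1999).

[11] P. K. Tien, R. Ulrich, and R. J. Martin, Appl. Phys. Lett. **17**, 447 (1970).

[12] G. J. M. Krijnen, H. J. W. M. Hoekstra, G. I. Stegeman, and W. Torruellas, Opt. Lett. **21**, 851 (1996).

[13] "One-way topological edge states in nonlinear gyroscopic phononic crystals," arXiv:1712.01492.

[14] H. Lamb, Proc. London Math. Soc. **32**, 208 (1900).

[15] J.-L. Lions and W. A. Strauss, Bull. Soc. Math. France **93**, 43 (1965).

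[16] M. Nakao, Funkcial. Ekvac. **26**, 237 (1983); K. Mochizuki and T. Motai, J. Math. Soc. Japan **47**, 405 (1995).
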